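\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\let\leq=\leqslant
\let\geq=\geqslant

\title{On the Lagrange theorem for Klein polyhedra without spectral conditions}
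\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an irrational simplicial cone in $\R^n$ has an integer symmetry of infinite order if
and only if the edge stars of its sail are periodic along an unbounded chain of vertices. This
removes, for every $n$, the conditions on eigenvalues from a theorem of German and Lakshtanov. We
also prove a version for eventual periodicity in every dimension, and show that in this version the
vertices of the chain alone suffice exactly when $n$ is a prime or a power of two.
\end{abstract}

\section{Introduction}\label{sec1}

By the theorem of Lagrange, eventually periodic continued fractions represent precisely the
quadratic irrationals. Klein observed that the partial quotients can be read off the convex hull of
the integer points in a plane angle. His construction makes sense in any dimension $n\geq2$.

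Let $L_1,\dots,L_n$ be linearly independent linear forms on $\R^n$, and let
$$
\cC=\{\bx\in\R^n\mid L_i(\bx)\geq0,\ i=1,\dots,n\}.
$$
Throughout the paper the cone $\cC$ is {\it irrational\/}: no $L_i$ vanishes at a nonzero integer
point.

\begin{defin}
The {\it Klein polyhedron\/} of $\cC$ is $K=\conv(\cC\cap\Z^n\setminus\{\zero\})$, and the {\it
sail\/} of $\cC$ is $\Pi=\partial K$.
\end{defin}

By a theorem of Moussafir \cite{M}, $K$ is a closed generalized polyhedron, that is, it meets every
polytope in a polytope. So we can speak of vertices and edges of $\Pi$. The edges issuing from a
vertex form its {\it edge star}.

\begin{defin}
A {\it hyperbolic\/} operator is an element of $\SL_n(\Z)$ with positive real eigenvalues and a
characteristic polynomial irreducible over $\Q$.
\end{defin}

Arnold asked whether the existence of an integer symmetry of $\cC$ can be recognized from
periodicity of local affine invariants of $\Pi$. Sails of cones invariant under hyperbolic operators
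are periodic (Tsuchihashi \cite{T}). Lachaud \cite{L} characterized algebraic cones by periodic
approximations to their faces or edges, and Korkina \cite{K} announced a criterion in terms of local
invariants. German and Lakshtanov \cite{GL} corrected and proved that criterion: a cone has a
symmetry if the edge stars repeat periodically along a chain of vertices unbounded in both
directions. A criterion for semiperiodicity of a sail was later given by Bykovskaya \cite{B}.

The main theorem of \cite{GL} has an extra hypothesis. The integer affine operators that identify
the stars must not have the eigenvalue~$1$, and a nonreal eigenvalue may share its absolute value
only with its complex conjugate. These are the conditions (P1) and (P2) of \cite{GL}. They were
removed there for $n=3$, by going through the Jordan forms.

Here we remove them for all $n$. We also allow real affine operators, and compare only pairs of
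adjacent stars with numbered edges. We then turn to chains that are infinite in one direction, which
correspond to eventual periodicity in the original theorem of Lagrange.

\section{Formulation of the main results}\label{sec2}

A {\it chain\/} is a sequence $\{\bv_i\}$ of vertices of $\Pi$ in which each $[\bv_i,\bv_{i+1}]$ is
an edge. It is {\it two-sided\/} if $i$ runs through $\Z$, and {\it one-sided\/} if $i\geq0$. A
sequence $\{\bv_i\}$ is {\it nondegenerate\/} if every affine hyperplane contains $\bv_i$ for only
finitely many $i$.

Let $B_R(\bv)$ be the set of vertices that can be reached from $\bv$ along at most $R$ edges. Thus
$B_1(\bv)$ is the vertex set of the edge star of $\bv$. Two pairs $(X,Y)$ and $(X',Y')$ of tuples of
points have the same {\it affine type\/} if an invertible real affine operator takes $X$ to $X'$ and
$Y$ to $Y'$ term by term.

\begin{defin}\label{def3}
Let $R\geq1$. A chain $\{\bv_i\}$ is {\it $R$-periodic\/} if for each $i$ the set $B_R(\bv_i)$ can
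be arranged in a tuple $X_i$ beginning with $\bv_i$ so that the affine type of $(X_i,X_{i+1})$ is a
periodic function of $i$. A chain is {\it $0$-periodic\/} if for some $k$ each tuple
$X_i=(\bv_i,\dots,\bv_{i+k})$ affinely spans $\R^n$ and the affine type of $(X_i,X_{i+1})$ is a
periodic function of $i$.
\end{defin}

For example, $0$-periodicity with $k=n$ says that the barycentric coordinates of a vertex of the
chain with respect to the $n+1$ preceding vertices are periodic.

\begin{Theorem}\label{th1}
For an irrational cone $\cC\subset\R^n$ the following are equivalent:

{\rm 1)} $A(\cC)=\cC$ for some $A\in\SL_n(\Z)$ of infinite order;

{\rm 2)} $\Pi$ contains an unbounded $1$-periodic two-sided chain.
\end{Theorem}

A chain that is $\Aff_n(\Z)$-periodic in the sense of \cite{GL} is shifted along itself, together
with its stars, by an integer affine operator \cite[Theorem~2]{GL}. It is therefore $1$-periodic
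(see Lemma~\ref{lem2}). So the implication 2)$\Rightarrow$1) of \cite[Theorem~1]{GL} holds with the
whole group $\Aff_n(\Z)$ in place of the operators satisfying (P1) and (P2).

The criterion for a hyperbolic symmetry in \cite[Theorem~4]{GL} assumes in addition that the
eigenvalues are distinct. The next criterion involves neither eigenvalues nor stars. Its last part
determines the dimensions to which the three-dimensional \cite[Theorem~5]{GL} extends.

\begin{Theorem}\label{th2}
For an irrational cone $\cC\subset\R^n$ the following are equivalent:

{\rm 1)} $A(\cC)=\cC$ for some hyperbolic operator $A$;

{\rm 2)} $\Pi$ contains a nondegenerate $0$-periodic two-sided chain.

\noindent These conditions are equivalent to those of Theorem~\ref{th1} for all irrational cones in
$\R^n$ if and only if $n$ is prime.
\end{Theorem}

\begin{Remark}
In \cite[Theorem~1]{GL} the operator is only required to differ from the identity. This should be
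read as ``of infinite order''. Indeed, uncountably many irrational cones in $\R^3$ are invariant
under the cyclic permutation of coordinates, while by Theorem~\ref{th2} only countably many satisfy
the conditions of Theorem~\ref{th1}.
\end{Remark}

A one-sided chain cannot determine the whole cone: for $n=2$ it determines only one side of the
angle.

\begin{defin}
The cone $\cC$ has an {\it algebraic flag\/} if, for a suitable numbering of the forms, some
hyperbolic operator preserves all the subspaces $\{L_1=\dots=L_j=0\}$, $1\leq j<n$.
\end{defin}

For $n=2$ this means that the slope of one side of $\cC$ is a quadratic irrational.

\begin{Theorem}\label{th3}
Let $R_n=(5n)^{2n}$. For an irrational cone $\cC\subset\R^n$ the following are equivalent:

{\rm 1)} $\cC$ has an algebraic flag;

{\rm 2)} $\Pi$ contains a nondegenerate $R_n$-periodic one-sided chain.
\end{Theorem}

Theorem~\ref{th2} suggests that the neighbourhoods of the vertices are not needed here. This turns
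out to depend on $n$.

\begin{Theorem}\label{th4}
Theorem~\ref{th3} holds with $0$ in place of $R_n$ if and only if $n$ is a prime or a power of two.
If $n$ is prime, its conditions are also equivalent to the existence of an unbounded $1$-periodic
one-sided chain.
\end{Theorem}

For the other $n$ the least radius that works in Theorem~\ref{th3} lies between $1$ and $R_n$, and
we do not determine it. The new content of these theorems is the passage from periodicity to
algebraicity, together with the counterexamples. The opposite implications are proved for
completeness. The one-sided one may overlap with \cite{B} and \cite{L}, which we know only from
their abstracts.

\section{Vertices of a sail and shift operators}\label{sec3}

We begin with some standard facts. Since $K$ is closed, convex and stable under adding integer
points of $\cC$, we have $K+\cC=K$. All edges are bounded: an unbounded edge would have an integer
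direction lying in $\cC$, hence in the interior of $\cC$, and would enter the interior of $K$.

The cone $T_{\bv}$ generated by $K-\bv$ at a vertex $\bv$ is generated by the edges at $\bv$ and
contains $\cC$. As $\bv$ is interior to $\cC$, it follows that
\begin{equation}\label{eq1}
(1+\varepsilon)\bv\ \text{ is interior to }\ \conv B_1(\bv)\ \text{ for small }\varepsilon>0.
\end{equation}
If a linear form $h$ is positive on $\cC\setminus\{\zero\}$, then the vertices with $h\leq H$ span a
finite connected graph. Indeed, from any of them one can descend along edges to the polytope on
which $h|_K$ is minimal. In particular, any two vertices are joined by a path.

\begin{Lemma}\label{lem1}
Let $\bv$ be a vertex, and let $\be_1,\dots,\be_n$ be the basis corresponding to the coordinates
$x_i=L_i(\bx)/L_i(\bv)$. Then

{\rm (i)} $L_1(\bv)\cdots L_n(\bv)\leq|\det(L_1,\dots,L_n)|$;

{\rm (ii)} if $M$ is a positive integer and $R\geq(n+M+1)^n$, then $\bv+M\be_j\in\conv B_R(\bv)$ for
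every $j$.
\end{Lemma}

\begin{proof}
The cube $\max|x_i|<1$ contains no integer point $\bu\neq\zero$, since otherwise
$\bv\pm\bu\in K$. Minkowski's convex body theorem now gives the well-known bound~(i).

It also follows that the simplex $\Delta=\cC\cap\{x_1+\dots+x_n\leq n+M\}$ contains at most
$(n+M+1)^n$ integer points. By connectedness, all the vertices of $\Pi$ in $\Delta$ lie in
$B_{R-1}(\bv)$. Every extreme point of the polytope $K\cap\Delta$ lies on an edge issuing from one
of these vertices. Hence $\bv+M\be_j\in K\cap\Delta\subset\conv B_R(\bv)$.
\end{proof}

\begin{Lemma}\label{lem2}
If a chain is $R$-periodic with period $t$, where $R\geq0$, then there is an invertible affine
operator $\bA$ with rational coefficients such that
\begin{equation}\label{eq2}
\bA(\bv_i)=\bv_{i+t},\qquad \bA(B_R(\bv_i))=B_R(\bv_{i+t})\qquad\text{for all }i.
\end{equation}
Conversely, \eqref{eq2} implies $R$-periodicity if $R\geq1$ or the chain is nondegenerate.
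\end{Lemma}

\begin{proof}
Let $\bA_i$ take $(X_i,X_{i+1})$ to $(X_{i+t},X_{i+t+1})$. The operators $\bA_i$ and $\bA_{i+1}$
agree on $X_{i+1}$, which affinely spans $\R^n$. So all the $\bA_i$ coincide. They are rational
because the tuples consist of integer points.

For the converse, choose $X_0,\dots,X_{t-1}$ as in Definition~\ref{def3} (for $R=0$ a large $k$ will
do) and define the other tuples by $X_{i+t}=\bA(X_i)$.
\end{proof}

\begin{defin}\label{def5}
An invertible rational affine operator $\bA$ with linear part $A$ is a {\it shift\/} if there is a
point $\bw_0$ such that the points $\bw_m=\bA^m(\bw_0)$, $m\geq0$, are pairwise distinct vertices of
$\Pi$ and one of the following holds:

(a) $\bA^m(B_1(\bw_0))=B_1(\bw_m)$ for all $m\geq0$;

(b) the sequence $\{\bw_m\}$ is nondegenerate.

\noindent A shift is {\it reduced\/} if the multiplicative group $\Gamma$ generated by the
eigenvalues of $A$ and their absolute values is torsion-free.
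\end{defin}

Each of the chains in Theorems~\ref{th1}--\ref{th4} gives a shift by Lemma~\ref{lem2}: take for
$\bw_0$ a vertex of the chain with infinite orbit. If the chain is two-sided, then $\bA^{-1}$ is a
shift too. Positive powers of a shift are shifts, and $\bA^q$ is reduced when $q$ is the order of
the torsion subgroup of $\Gamma$. So it is enough to study reduced shifts.

\section{A theorem on the spectrum of a shift}\label{sec4}

Let $S$ be the set of eigenvalues of $A$. Let $\rho_1\leq\dots\leq\rho_n$ be their absolute values,
counted with multiplicity, and put $\lambda=\rho_1$. The operator $A$ acts on real linear forms by
$L\mapsto LA$. We denote by $E_\rho$ the invariant subspace of forms that corresponds to all the
eigenvalues of absolute value $\rho$.

\begin{Theorem}\label{th5}
Let $\bA$ be a reduced shift. Then

{\rm (i)} $\bA=A$ is linear, is diagonalizable over $\mathbb C$, and has a positive power in
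$\SL_n(\Z)$;

{\rm (ii)} after renumbering, $L_i\in L_i'+\bigoplus_{\rho<\rho_i}E_\rho$, where the forms
$L_i'\in E_{\rho_i}$ are linearly independent;

{\rm (iii)} $\lambda<1$, and for every $\alpha\in S$ the number $|\alpha|$ belongs to $S$ and some
algebraic conjugate of $\alpha$ has absolute value $\lambda$.
\end{Theorem}

\begin{proof}
{\it Step 1: growth of the vertices.} Write
$$
f_i(m)=L_i(\bw_m)=\sum_{\alpha\in S\cup\{1\}}p_{i,\alpha}(m)\alpha^m
$$
with uniquely determined polynomials $p_{i,\alpha}$. Let $a_i$ be the largest $|\alpha|$ with
$p_{i,\alpha}\neq0$, and let $k_i$ be the largest degree of $p_{i,\alpha}$ with $|\alpha|=a_i$. Then
$$
f_i(m)=a_i^mm^{k_i}(\varphi_i(m)+o(1)),
$$
where $\varphi_i(m)$ is a finite sum $\sum c_\zeta\zeta^m$ over distinct $\zeta\in\Gamma$ with
$|\zeta|=1$, and not all $c_\zeta$ vanish. The group ring $\mathbb C[\Gamma]$ has no zero divisors,
so $\varphi_1\cdots\varphi_n$ is a sum of the same kind. Such a sum does not tend to zero, as its
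mean square is $\sum|c_\zeta|^2$. By Lemma~\ref{lem1}(i) the product $\prod_ia_i^mm^{k_i}$ is bounded
along a subsequence. Since it has the form $a^mm^k$, we get
\begin{equation}\label{eq3}
\sup_{m\geq1}\ \prod_{i=1}^na_i^mm^{k_i}<\infty.
\end{equation}
The sequence $\{\bw_m\}$ is unbounded, so one of the factors is unbounded. Hence $a_j<1$ for some
$j$. In particular, $\lambda<1$.

{\it Step 2: linearity.} Let $\widehat A$ be the linear operator on $\Q^{n+1}$ with
$\widehat A(\bx,1)=(\bA(\bx),1)$. The space $\Q^{n+1}$ is the direct sum of the kernel and the image
of $(\widehat A-I)^{n+1}$, and the last coordinate vanishes on the image. So the component of
$(\bw_0,1)$ in the kernel is $(\bb,1)$ with $\bb\in\Q^n$, and $p_{j,1}(m)=L_j(\bA^m(\bb))$. But
$p_{j,1}=0$, because $a_j<1$. Thus $L_j$ vanishes at the rational points $\bb$ and $\bA(\bb)$. By
irrationality both points are $\zero$, and so $\bA=A$.

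{\it Step 3: growth of the forms.} In case (a) of Definition~\ref{def5} put $X=B_1(\bw_0)$. In case
(b) put $X=\{\bw_0,\dots,\bw_k\}$, with $k$ so large that $X$ affinely spans $\R^n$. In both cases
$A^m(X)\subset\cC\cap\Z^n$ for $m\geq0$. The forms $L_iA^m$ are therefore nonnegative on $\conv X$,
and for each fixed interior point $\bx$ of $\conv X$
\begin{equation}\label{eq4}
\|L_iA^m\|\ll L_i(A^m\bx).
\end{equation}
In case (a) this and \eqref{eq1} give $\|L_iA^m\|\ll f_i(m)$. In case (b) we have
$\|L_iA^m\|\ll\max_{0\leq l\leq k}f_i(m+l)$. So \eqref{eq3} implies
\begin{equation}\label{eq5}
\sup_{m\geq0}\ \prod_{i=1}^n\|L_iA^m\|<\infty.
\end{equation}
By Hadamard's inequality, $|\det A|\leq1$. The sets $A^m(X)$ generate a lattice $\Lambda\subset\Z^n$
of full rank with $A(\Lambda)\subset\Lambda$, so in fact $A(\Lambda)=\Lambda$. Then $A$ permutes the
finitely many lattices that contain $\Lambda$ with index $[\Z^n:\Lambda]$. Hence a power of $A$ lies
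in $\SL_n(\Z)$.

{\it Step 4: the flag.} This comparison of growth rates follows the proof of \cite[Theorem~3]{GL}.
Let $r_i$ be the largest $\rho$ for which $L_i$ has a nonzero component in $E_\rho$, and call this
component $L_i'$. The Jordan form shows that
$\|L_iA^m\|\asymp\|L_i'A^m\|\asymp r_i^mm^{l_i}$ with $l_i\geq0$. Number the forms so that
$r_1\leq\dots\leq r_n$. Their independence gives $r_i\geq\rho_i$. Since $\prod\rho_i=1$, the bound
\eqref{eq5} forces $r_i=\rho_i$ and $l_i=0$.

The matrix of $L_1,\dots,L_n$ is now block triangular with respect to $\bigoplus E_\rho$, so the
$L_i'$ are independent. This is (ii). Since $l_i=0$, the positive powers of $\rho^{-1}A$ are bounded
on each $E_\rho$. So $A$ is diagonalizable, which completes~(i).

{\it Step 5: the absolute values.} By \eqref{eq4}, the numbers $\rho_i^{-m}L_i(A^m\bx)$ are bounded
below by a positive constant. Up to $o(1)$ they form a linear combination of the sequences
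$(\alpha/\rho_i)^m$ with $\alpha\in S$, $|\alpha|=\rho_i$. If $\rho_i$ were not in $S$, their
Ces\`aro means would tend to zero. Hence $\rho_i\in S$, as in the Perron--Frobenius theorem.

Finally, let $P$ be an irreducible rational factor of the characteristic polynomial. If $P$ has no
root of absolute value $\rho$, then all the forms in $E_\rho$ vanish on the nonzero rational
subspace $\ker P(A)$. By irrationality,
\begin{equation}\label{eq6}
\text{if some $L_i$ lies in $E_\rho$, then $P$ has a root of absolute value $\rho$.}
\end{equation}
As $L_1\in E_\lambda$, this proves (iii).
\end{proof}

The following lemma takes the place of the condition (P2).

\begin{Lemma}\label{lem3}
Let $S\subset\mathbb C$ be a nonempty finite set of algebraic units that is closed under algebraic
conjugation and under $\alpha\mapsto|\alpha|$, and generates a torsion-free group $\Gamma$. Suppose
that every element of $S$ has a conjugate of absolute value $\lambda=\min_{\alpha\in S}|\alpha|$.
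Then $\lambda$ is totally positive, and there is a map $\tau$ from $S$ to the set of conjugates of
$\lambda$ that fixes these conjugates, commutes with the Galois action, and satisfies
$$
\tau(\alpha)=\tau(|\alpha|),\qquad \tau(\alpha)=\lambda\iff|\alpha|=\lambda.
$$
\end{Lemma}

\begin{proof}
Let $G$ be the Galois group of $\Q(S)$ over $\Q$, let $c\in G$ be complex conjugation, and let $N$
be the normal subgroup generated by $c$. Put $\nu(\alpha)=\prod_{g\in N}g\alpha$. This endomorphism
of $\Gamma$ commutes with $G$. Since $\nu(\alpha)^2=\nu(\alpha\bar\alpha)=\nu(|\alpha|)^2$ and
$\Gamma$ is torsion-free, $\nu(\alpha)=\nu(|\alpha|)$ for $\alpha\in S$.

Put also $\ell(\alpha)=(\log|g\alpha|)_{g\in G}$. By Kronecker's theorem on roots of unity, $\ell$
is injective on $\Gamma$. It takes conjugate numbers to vectors of equal Euclidean length.

Given $\alpha\in S$, choose $\beta\in S$ with $\nu(\beta)=\nu(\alpha)$ and with $\|\ell(\beta)\|$ as
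small as possible. For $g\in G$ the number $\beta_g=g^{-1}|g\beta|$ lies in $S$, and
$$
\nu(\beta_g)=\nu(\beta),\qquad
\ell(\beta_g)=\tfrac12\bigl(\ell(\beta)+\ell(g^{-1}cg\beta)\bigr).
$$
The two vectors in the brackets have equal length, so by minimality they coincide. Hence
$\beta_g=\beta$, that is, $g\beta>0$. Thus $\beta$ is totally positive, and its conjugate of
absolute value $\lambda$ is $\lambda$ itself.

The group $N$ fixes totally real numbers, so $\beta^{|N|}=\nu(\alpha)$. This equation determines
$\beta\in\Gamma$ uniquely, and we set $\tau(\alpha)=\beta$. By uniqueness, $\tau$ commutes with $G$,
fixes the conjugates of $\lambda$, and satisfies $\tau(\alpha)=\tau(|\alpha|)$. In particular,
$|\alpha|=\lambda$ implies $\tau(\alpha)=\lambda$. The converse holds because $\tau(\alpha)$ is the
geometric mean of the numbers $|g\alpha|\geq\lambda$, $g\in N$.
\end{proof}

\begin{corollary}\label{cor1}
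For a reduced shift let $d$ be the degree of $\lambda$, and let $r=\dim E_\lambda$. Then $d\geq2$
and $n=dr$. If $r=1$, then a power of $A$ is hyperbolic and $\cC$ has an algebraic flag.
\end{corollary}

\begin{proof}
Lemma~\ref{lem3} applies by Theorem~\ref{th5}. The unit $\lambda$ lies in $(0,1)$, so $d\geq2$. The
Galois group permutes the $d$ fibres of $\tau$ transitively and preserves the multiplicities of
eigenvalues. The fibre over $\lambda$ has total multiplicity $r$, whence $n=dr$.

If $r=1$, the eigenvalues are the $n$ distinct positive conjugates of $\lambda$. So a positive power
of $A$ that lies in $\SL_n(\Z)$ is hyperbolic. By Theorem~\ref{th5}(ii), the span of $L_1,\dots,L_j$
is the invariant subspace $E_{\rho_1}\oplus\dots\oplus E_{\rho_j}$.
\end{proof}

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{sec5}

{\it The implications} 2)$\Rightarrow$1). The chain gives an operator $A$ such that both $A$ and
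$A^{-1}$ are reduced shifts. Number the forms as in Theorem~\ref{th5}(ii) for $A$. Let
$\rho_i^-\leq\rho_i$ be the smallest $\rho$ for which $L_i$ has a nonzero component in $E_\rho$.
Theorem~\ref{th5}(ii) for $A^{-1}$ gives $\prod\rho_i^-=1=\prod\rho_i$. Hence
$L_i\in E_{\rho_i}$ for all $i$.

Apply \eqref{eq6} to the minimal polynomial of $\lambda$, whose roots are positive by
Lemma~\ref{lem3}. We find that every $\rho_i$ is a conjugate of $\lambda$. Therefore
$\tau(\alpha)=\tau(|\alpha|)=|\alpha|$ for every $\alpha\in S$. Since $\tau$ commutes with the Galois
action, $|g\alpha|=g|\alpha|$ for all $g\in G$. So all the conjugates of the unit $\alpha/|\alpha|$
lie on the unit circle. By Kronecker's theorem it is a root of unity, and as $A$ is reduced,
$\alpha=|\alpha|$.

Thus $S$ is the set of conjugates of $\lambda$. As $A$ is diagonalizable, $L_iA=\rho_iL_i$, and so
$A(\cC)=\cC$. A power of $A$ lies in $\SL_n(\Z)$, and it has infinite order because $\lambda<1$.
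This proves the implication in Theorem~\ref{th1}.

If the chain is nondegenerate, $\bw_0$ is a cyclic vector of $A$. Then the eigenvalues are simple
and $r=1$. If $n$ is prime, then $r=1$ by Corollary~\ref{cor1}. In both cases a power of $A$ is
hyperbolic.

\smallskip
{\it The implications} 1)$\Rightarrow$2). We have $A(K)=K$. Since $A$ has infinite order and the
vertices span $\R^n$, some vertex $\bv_0$ has an infinite orbit. Take a path
$\bv_0,\dots,\bv_t=A\bv_0$ and extend it by $\bv_{i+t}=A\bv_i$. By Lemma~\ref{lem2} this unbounded
chain is $1$-periodic.

Let $A$ be hyperbolic, with eigenvalues $\lambda_1,\dots,\lambda_n$. A nonzero integer vector has a
nonzero component along every eigenvector. So a nonconstant affine function takes at $A^m\bv_j$ the
value $c_0+\sum c_i\lambda_i^m$, where not all the coefficients vanish. The numbers
$1,\lambda_1,\dots,\lambda_n$ are positive and distinct, so this value is zero for only finitely
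many $m\in\Z$. Hence the chain is nondegenerate, and it is $0$-periodic by Lemma~\ref{lem2}.

\smallskip
{\it Composite $n$.} We extend an example given in \cite{GL} for even $n$. Let $n=dr$ with
$d,r\geq2$, and let $A$ be the direct sum of $r$ copies of a hyperbolic operator in $\SL_d(\Z)$.
Each eigenspace of $A$ in the space of forms has dimension $r$, and its forms have no common nonzero
integer zero. In each eigenspace choose a basis of forms that vanish at no nonzero integer point and
are not eigenforms of any hyperbolic operator. This excludes only countably many proper subspaces.

The $n$ chosen forms define an irrational $A$-invariant cone. If a hyperbolic operator preserved
this cone, they would be eigenforms of a power of that operator, contrary to their choice.\qed

\section{Proof of Theorem~\ref{th3}}\label{sec6}

{\it The implication} 2)$\Rightarrow$1). Put $R=R_n$ and $M=18n^2$, so that $R\geq(n+M+1)^n$. The
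chain gives a reduced shift $A$ with $A^m(B_R(\bw_0))=B_R(\bw_m)$ for $m\geq0$. Put
$Y=\conv B_R(\bw_0)$.

Let $U$ be the real operator that acts as $\alpha/|\alpha|$ on the $\alpha$-eigenspace of $A$ for
each $\alpha\in S$. The limit points of $U^m$ as $m\to+\infty$ form a compact abelian group
$\mathbb T$ containing $U$. Its character group is isomorphic to the subgroup of $\Gamma$ generated
by the numbers $\alpha/|\alpha|$. This subgroup is torsion-free, so $\mathbb T$ is a torus. We shall
show that $\mathbb T$ is trivial.

By Theorem~\ref{th5}(ii),
\begin{equation}\label{eq7}
\rho_i^{-m}L_iA^m-L_i'U^m\to0,\qquad m\to+\infty.
\end{equation}
Let $\cC'=\{L_1'\geq0,\dots,L_n'\geq0\}$. Since $A^m(Y)\subset\cC$, it follows from \eqref{eq7} that
$g(Y)\subset\cC'$ for every $g\in\mathbb T$. By \eqref{eq1}, the point $\bw_0$ is then interior to
$\cC'$. We use the coordinates $L_i'(\bx)/L_i'(\bw_0)$, with basis $\be_1,\dots,\be_n$.

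Apply Lemma~\ref{lem1}(ii) to $\bw_m$. It shows that for each $j$ the polytope $Y$ contains the
point $\bx$ defined by
$$
L_i(A^m\bx)=(1+M\delta_{ij})L_i(A^m\bw_0),\qquad i=1,\dots,n.
$$
Let $m\to+\infty$ so that $U^m\to I$. By \eqref{eq7} we get $\bw_0+M\be_j\in Y$. Hence the matrix of
every $g\in\mathbb T$ satisfies
\begin{equation}\label{eq8}
\sum_{k=1}^ng_{ik}+Mg_{ij}\geq0\qquad\text{for all }i,j.
\end{equation}

Suppose that $\mathbb T$ is nontrivial. Take $Z$ in its Lie algebra with Frobenius norm
$\|Z\|=\eta=1/(4n)$. The eigenvalues of $Z$ are purely imaginary, so $\tr Z^2\leq0$. This gives
$\sum_iZ_{ii}^2\leq\sum_{i\neq j}Z_{ij}^2$, and so the latter sum is at least $\eta^2/2$. Changing
the sign of $Z$ if necessary, we find $i\neq j$ with $Z_{ij}\leq-\eta/(\sqrt2\,n)$. For $g=\exp Z$
we have $\|g-I-Z\|\leq\eta^2$, whence
$$
g_{ij}\leq-\frac{\eta}{\sqrt2\,n}+\eta^2<-\frac1{9n^2},\qquad
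\sum_{k=1}^ng_{ik}\leq1+\sqrt n\,(\eta+\eta^2)<2.
$$
This contradicts \eqref{eq8}.

So $U=I$, and all the eigenvalues of $A$ are positive. They are simple, because $A$ is
diagonalizable and, by nondegeneracy, has the cyclic vector $\bw_0$. Thus $r=1$, and
Corollary~\ref{cor1} gives an algebraic flag.

\smallskip
{\it The implication} 1)$\Rightarrow$2). We prove it for an arbitrary radius $R\geq1$; by
Lemma~\ref{lem2} it then holds for $R=0$ as well.

Let a hyperbolic operator $A$ preserve the flag. Its eigenforms $L_i'$ can be numbered and scaled so
that $L_i-L_i'$ is a combination of $L_1',\dots,L_{i-1}'$. By Dirichlet's unit theorem, the
logarithms of the totally positive units of $\Z[A]$ form a full lattice in the hyperplane of vectors
with zero sum. Replacing $A$ by a suitable unit, we may assume that $L_i'A=\lambda_iL_i'$ with
$0<\lambda_1<\dots<\lambda_n$.

Then $\lambda_i^{-m}L_iA^m\to L_i'$, so the cones $\cC_m=A^{-m}(\cC)$ converge to the $A$-invariant
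cone $\cC'=\{L_1'\geq0,\dots,L_n'\geq0\}$. This cone is irrational, because $A$ is hyperbolic. Let
$K_m=A^{-m}(K)$ and $K'$ be the Klein polyhedra of $\cC_m$ and $\cC'$.

We claim that each vertex $\bv$ of $K'$ is, for large $m$, a vertex of $K_m$ with the same edge
star. Let $h\geq h(\bv)$ be the inequality defining a facet of $K'$ at $\bv$. Then $h\geq0$ on
$\cC'$ and $h(\bv)>0$. Suppose that $h$ vanishes on an edge of $\cC'$. This ray lies in no rational
hyperplane, so it is dense modulo $\Z^n$. Therefore some translate of it by an interior point $\bx$
of $\cC'$ with $h(\bx)<h(\bv)$ contains an integer point, which is impossible.

Hence $h>0$ on $\cC'\setminus\{\zero\}$. For large $m$ the simplices $\cC_m\cap\{h\leq h(\bv)\}$ are
then uniformly bounded. Since $\cC'$ is irrational, they eventually contain the same integer points
as $\cC'\cap\{h\leq h(\bv)\}$. So all the facets of $K'$ at $\bv$ are facets of $K_m$, defined by
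the same inequalities. This proves the claim.

By Section~\ref{sec5}, the sail of $\cC'$ contains a nondegenerate chain with $\bv_{i+t}=A\bv_i$.
Let $B_R'$ denote the neighbourhoods in this sail. Apply the claim to the finitely many vertices in
$B_R'(\bv_j)$, $0\leq j<t$. For large $m$ we find that $\bv_{j+mt}$ is a vertex of $K=A^m(K_m)$,
that it is adjacent there to $\bv_{j+mt+1}$, and that $B_R(\bv_{j+mt})=A^m(B_R'(\bv_j))$. By
Lemma~\ref{lem2}, a tail of the chain is an $R$-periodic chain in $\Pi$.\qed

\section{Proof of Theorem~\ref{th4}}\label{sec7}

We have just seen that an algebraic flag gives a nondegenerate $R$-periodic one-sided chain for
every $R\geq0$. Conversely, each of the chains in Theorem~\ref{th4} gives a reduced shift. By
Corollary~\ref{cor1} we have $n=dr$ with $d\geq2$, and an algebraic flag exists if $r=1$. This
settles the case of prime $n$.

If the chain is nondegenerate, the eigenvalues are simple. Those of absolute value $\lambda$ are
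$\lambda$ itself and some pairs of nonreal numbers, because $-1\notin\Gamma$. So $r$ is odd, and
$r=1$ when $n$ is a power of two.

Every other $n$ can be written as $n=dr$ with $d\geq2$ and $r=2s+1\geq3$. For such $n$ we construct
an irrational cone that has no algebraic flag, although its sail contains a nondegenerate
$0$-periodic one-sided chain.

\smallskip
{\it The operator.} By Dirichlet's theorem, a totally real field of degree $d$ contains a unit with
distinct conjugates $0<\theta_1<1$ and $\theta_2,\dots,\theta_d>2$. Choose $u_j$ with
$u_j+u_j^{-1}=\theta_j$. Then $|u_1|=1$, and we may take $u_j>1$ for $j\geq2$. An automorphism that
takes $\theta_i$ to $\theta_j$ takes $u_i$ to $u_j^{\pm1}$. In particular, $u_1$ is not a root of
unity. Fix a large integer $a$ and put
$$
S=\{\theta_j^au_j^l\mid1\leq j\leq d,\ -s\leq l\leq s\}.
$$
The $r$ elements with $j=1$ have absolute value $\theta_1^a<1$; we call them {\it small}. The other
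$n-r$ elements are distinct real numbers greater than $1$; we call them {\it large}. The set $S$
consists of units and is closed under conjugation and under taking absolute values. Each element has
a small conjugate, and no ratio of two distinct elements of $S\cup\{1\}$ is a root of unity.

Consider the $n$-dimensional real space
$V=\{\bz\in\mathbb C^S\mid z_{\bar\beta}=\overline{z_\beta}\}$, the operator
$(A\bz)_\beta=\beta z_\beta$, and the vector $\one=(1,\dots,1)$. For $k\geq1$ let $\Lambda_k$ be the
group generated by the vectors $A^{km}\one$, $m\in\Z$. The numbers $\beta^k$ are the $n$ distinct
roots of a monic integer polynomial with constant term $\pm1$. So $\Lambda_k$ is a full lattice in
$V$, and any $n$ consecutive vectors $A^{km}\one$ form its basis. By conjugation, every nonzero
point of $\Lambda_k$ has a nonzero coordinate with a small index. One of these lattices will play
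the part of $\Z^n$.

\smallskip
{\it The cone.} For $\gamma\in S$ take a real form
$$
L_\gamma(\bz)=z_{|\gamma|}+\sum_{|\beta|\leq|\gamma|}c_{\gamma\beta}z_\beta,\qquad
c_{\gamma\bar\beta}=\overline{c_{\gamma\beta}},\qquad\sum_\beta|c_{\gamma\beta}|<\frac12.
$$
Each $L_\gamma$ ranges over an open subset of a space of dimension at least $r$. Avoiding countably
many proper subspaces, we can make these forms independent and ensure that, for every $k$, none of
them vanishes at a nonzero point of $\Lambda_k$ or is an eigenform of an operator hyperbolic with
respect to $\Lambda_k$. The cone $\cC$ defined by the inequalities $L_\gamma\geq0$ is then irrational
and has no algebraic flag, with respect to each $\Lambda_k$.

\begin{Lemma}\label{lem4}
There is a $k$ such that all the segments $[A^{km}\one,A^{k(m+1)}\one]$, $m\geq0$, are edges of the
sail of $\cC$ with respect to $\Lambda_k$.
\end{Lemma}

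\begin{proof}
Let $k\to\infty$ along a sequence for which $u_1^k\to u_1$. All the estimates below are uniform in
$m\geq0$. Put $x_\beta=\beta^k$ and $\bw=A^k\one$. We must show that $[\one,\bw]$ is an edge of the
sail of the cone $A^{-km}(\cC)$. This cone is defined by the forms
$$
L_\gamma^{(m)}(\bz)=|\gamma|^{-km}L_\gamma(A^{km}\bz)
=z_{|\gamma|}+\sum_{|\beta|\leq|\gamma|}c_{\gamma\beta}(\beta/|\gamma|)^{km}z_\beta.
$$
Their matrix is block triangular and bounded, and its determinant has constant absolute value. So
$z_\beta$ is a combination of the $L^{(m)}_\gamma(\bz)$ with $|\gamma|\leq|\beta|$, with bounded
coefficients. Also, $L^{(m)}_\gamma(\one)$ and $|\gamma|^{-k}L^{(m)}_\gamma(\bw)$ lie between $1/2$
and $3/2$.

Consider the forms
$$
h_0=\sum_{\gamma\text{ small}}L_\gamma^{(m)},\qquad
h_1=\sum_{\gamma\text{ large}}\gamma^{-k}L_\gamma^{(m)}.
$$
We have $h_0(\one)\asymp1$ and $h_1(\bw)\asymp1$, while $h_0(\bw)$ and $h_1(\one)$ are $o(1)$. Hence
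there are positive $b_0,b_1\asymp1$ such that $h=b_0h_0+b_1h_1$ equals $1$ at both $\one$ and $\bw$.
It suffices to prove that a point $\bz\in\Lambda_k\cap A^{-km}(\cC)$ with $h(\bz)\leq1$ is one of
$\zero,\one,\bw$.

Such a point satisfies $0\leq L^{(m)}_\gamma(\bz)\ll\max(1,|x_\gamma|)$, and so
$|z_\beta|\ll\max(1,|x_\beta|)$. Using the basis $A^{kj}\one$, $1-r\leq j\leq n-r$, write
$$
z_\beta=P(1/x_\beta)+x_\beta Q(x_\beta),
$$
where $P$ and $Q$ are integer polynomials with $\deg P<r$ and $\deg Q<n-r$. Let $H$ be the largest
absolute value of their coefficients. Then the values $P(1/x_\beta)$ for small $\beta$ and the
values $Q(x_\beta)$ for large $\beta$ are all $O(1)+o(1)H$.

We recover $P$ and $Q$ from these values by Lagrange interpolation. In each of the two systems the
nodes tend to infinity, and distinct nodes satisfy $|y-y'|\gg\max(|y|,|y'|)$. For small $\beta$ this
uses $u_1^k\to u_1$. Each factor $(T-y')/(y-y')$ of a basic interpolation polynomial is therefore
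$o(1)T+O(1)$. So these polynomials have bounded constant terms, and their other coefficients are
$o(1)$.

This first gives $H\leq O(1)+o(1)H$, that is, $H=O(1)$. It then shows that the nonconstant
coefficients of $P$ and $Q$ are $o(1)$. Being integers, they vanish for large $k$. Thus
$\bz=p\one+q\bw$ with bounded integers $p,q$. For large $k$ the inequality
$L^{(m)}_\gamma(\bz)\geq0$ gives $p\geq0$ if $\gamma$ is small, and $q\geq0$ if $\gamma$ is large.
Since $p+q=h(\bz)\leq1$, the lemma follows.
\end{proof}

So $\{A^{km}\one\}_{m\geq0}$ is a chain. A nonconstant affine function takes on it the values
$c_0+\sum c_\beta\beta^{km}$, where not all the coefficients vanish and no ratio of distinct bases
is a root of unity. By the Skolem--Mahler--Lech theorem such a sequence has finitely many zeros.
Hence the chain is nondegenerate, and by Lemma~\ref{lem2} it is $0$-periodic. Identifying
$\Lambda_k$ with $\Z^n$ completes the proof of Theorem~\ref{th4}.\qed

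\end{document}
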